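\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the contact convexity theorem]
{A short proof of the convexity theorem for torus actions on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerman proved that if a torus of dimension at least three acts effectively on
a compact connected co-oriented contact manifold and the moment map does not
vanish, then the moment map has connected fibers and the moment cone is a
convex rational polyhedral cone. We give a short proof directly from the local
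normal form, by moving the points of a finite sequence. It uses no earlier
convexity theorem for moment maps, no Morse theory and no length spaces. With
no extra step, it also gives the extension of Chiang and Karshon to moment
maps that vanish somewhere.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $G$, with Lie algebra $\fg$, act on a co-oriented contact manifold
$(M,\xi)$, preserving $\xi$ and its co-orientation. Let
$X=\xi^\circ_+\subset T^*M$ be a component of the annihilator of $\xi$ minus
the zero section. It is a symplectic manifold, and $\pi\colon X\to M$ is a
principal $\R_{>0}$-bundle. The lifted action on $X$ has the moment map
\begin{equation}\label{eq:moment}
 \Psi\colon X\to\fg^*,\qquad
 \langle\Psi(p),A\rangle=\langle p,A_M(\pi(p))\rangle\quad(A\in\fg),
\end{equation}
where $A_M$ is the vector field induced by $A$. Thus
$\Psi(\lambda p)=\lambda\Psi(p)$ for $\lambda>0$. We write $[a,b]$ for the
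segment between $a,b\in\fg^*$.

\begin{theorem}
Suppose that $M$ is compact and connected, the action is effective, and
$\dim G>2$.
\begin{enumerate}
\item[(i)] If $x,y\in X$ and the segment $I=[\Psi(x),\Psi(y)]$ misses $0$,
then $x$ and $y$ are joined by a path in $\Psi^{-1}(I)$. In particular,
$\Psi^{-1}(a)$ is path connected for every $a\neq0$.
\item[(ii)] The moment cone $C=\Psi(X)\cup\{0\}$ is a convex rational
polyhedral cone.
\end{enumerate}
\end{theorem}

When $0\notin\Psi(X)$, part (i) covers every nonempty fiber, and we obtain the
main theorem of Lerman \cite[Theorem~1.2]{L} in full.

\subsection*{Previous work}
The completely integrable case is due to Banyaga and Molino \cite{BM}. I know
two proofs of Lerman's theorem in general.

Lerman \cite{L} first applies the convexity theorem for proper moment maps
\cite[Theorem~4.3]{LMTW} over each open half-space. He then makes the space of
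connected components of fibers into a length space, studies its geodesics over
great circles, and finally patches local systems of inequalities.

Chiang and Karshon \cite{CK} removed the hypothesis $0\notin\Psi(X)$, answering
a question of Lerman. They develop a local-to-global principle for maps to
spheres, based on shortening geodesics. They treat the zero fiber separately,
by excising a neighborhood of it. They also prove that $\Psi$ is open onto its
image, which is not part of Lerman's theorem and is not discussed here.

There is a third approach, by Lin and Sjamaar \cite{LS}. It extends to
nonabelian groups, but it needs a cleanness hypothesis and does not give
rationality.

\subsection*{What is new}
The statement is known; the contribution is the proof. Its only nonelementary
input is the local normal form of a Hamiltonian action, which is valid on any
symplectic manifold and on which \cite{LMTW} and \cite{CK} also rest. There are
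three simplifications.
\begin{itemize}
\item One minimax argument on finite sequences of points
(Lemma~\ref{lem:straighten}) replaces the symplectic convexity theorem, the
space of fiber components and the existence of geodesics. It needs neither
properness nor local openness of $\Psi$, and the zero fiber needs no separate
treatment.
\item Spherical geometry is replaced by the fact that a generic triangle in a
space of dimension at least three misses the origin.
\item Rational polyhedrality follows in one sentence, because we collect
generators instead of patching inequalities.
\end{itemize}

Several ideas are borrowed. The passage from local to global convexity goes
back to Tietze and Nakajima and, for moment maps, to Condevaux, Dazord and
Molino \cite{CDM}. Knop \cite{K} expressed convexity through preimages of
segments. Paths lying over segments, in the local model and in its cone, are
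used in \cite{BK,CK}; we ask in addition that the segment be traversed at
constant speed. Rump and Santoso \cite{RS} also straighten paths without
measuring length, by shrinking convex hulls in a quotient space. Minimizing
the maximum of a function along a path is the familiar mountain pass idea.

\section{Local facts}

Call an element of $\fg^*$ \emph{rational} if it takes rational values on the
lattice $\ell=\ker(\exp\colon\fg\to G)$. A \emph{rational cone} is the set of
nonnegative combinations of finitely many rational vectors. By the
Minkowski--Weyl theorem, these are exactly the convex rational polyhedral
cones, that is, the finite intersections of half-spaces
$\{\langle\,\cdot\,,v\rangle\ge0\}$ with $v\in\ell$. In particular they are
closed.

We use the local normal form of Marle \cite{M} and Guillemin--Sternberg
\cite{GS}, which for a torus reads as follows.

\begin{quote}
Let $x\in X$ have stabilizer $H$, let $\fh^\circ\subset\fg^*$ be the
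annihilator of its Lie algebra, and embed $\fh^*$ in $\fg^*$ using any inner
product on $\fg$. Then a neighborhood of $G\cdot x$ can be identified with a
neighborhood of the zero section of $G\times_H(\fh^\circ\times\C^m)$ so that
$x=[1,0,0]$ and
\[
 \Psi([g,\nu,z])=\Psi(x)+\nu+\textstyle\sum_j|z_j|^2w_j .
\]
Here $H$ acts diagonally on $\C^m$ with weights $w_j\in\fh^*$, and
conventional constants are absorbed into the coordinates $z_j$.
\end{quote}

Choose the inner product to be rational on $\ell$. Then the $w_j$ are
rational. By \eqref{eq:moment} we have $\Psi(x)\in\fh^\circ$, so we may write
$\Psi(x)+\nu=\sum_i\eta_iu_i$ in a rational basis $u_1,\dots,u_d$ of
$\fh^\circ$. Taking $g=\exp\theta$ with $\theta\in\fh^\perp\cong\R^d$, we get
coordinates $(\theta,\eta,z)\in\R^d\times\R^d\times\C^m$ near $x$ in which
$z(x)=0$ and
\begin{equation}\label{eq:model}
 \Psi=\sum_i\eta_iu_i+\sum_j|z_j|^2w_j,\qquad u_i,\ w_j\text{ rational}.
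\end{equation}

Fix a $G$-invariant Riemannian metric on $M$. For $p,q\in X$ let $\rho(p,q)$ be
the distance between $\pi(p)$ and $\pi(q)$; this is a continuous pseudometric
on $X$. Call a continuous path $\gamma\colon[0,1]\to X$ from $p$ to $q$
\emph{straight} if
\[
 \Psi(\gamma(t))=(1-t)\Psi(p)+t\Psi(q)\qquad\text{for all }t.
\]

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item[(a)] For each $\varepsilon>0$, $X$ is a finite union of sets $B$ of
$\rho$-diameter less than $\varepsilon$ such that $\Psi(B)\cup\{0\}$ is a
rational cone.
\item[(b)] There is $\delta>0$ such that any $p,q\in X$ with
$\rho(p,q)<\delta$ are joined by a straight path.
\item[(c)] The preimage under $\Psi$ of a proper linear subspace is nowhere
dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $x\in X$ has arbitrarily small neighborhoods $Q$ defined by confining
each of $\theta_i$, $\eta_i$, $|z_j|^2$ to a compact interval with rational
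endpoints. Put $B=\R_{>0}\,Q=\pi^{-1}(\pi(Q))$. By \eqref{eq:model}, $\Psi(Q)$
is the convex hull of finitely many rational points, and $\Psi(B)\cup\{0\}$ is
the rational cone that they generate.

Given $p,q\in Q$, write $z_j=\sqrt{s_j}\,e^{\mathrm{i}\varphi_j}$ at both
points, with $\varphi_j\in\R$ arbitrary if $z_j=0$, and interpolate
$(\theta,\eta,s,\varphi)$ linearly. This gives a path $\gamma$ in $Q$ from $p$
to $q$, which is straight by \eqref{eq:model}. For $\lambda,\mu>0$ put
$c(t)=(1-t)\lambda+t\mu$. The path $t\mapsto c(t)\,\gamma(t\mu/c(t))$ joins
$\lambda p$ to $\mu q$, and its image under $\Psi$ is
$(1-t)\lambda\Psi(p)+t\mu\Psi(q)$. So any two points of $B$ are joined by a
straight path.

Since $\pi$ is open and $M$ is compact, $M$ is covered by the interiors of
finitely many sets $\pi(Q)$ of diameter less than $\varepsilon$. This proves
(a). A Lebesgue number $\delta$ of one such cover satisfies (b).

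If (c) fails, then $\langle\Psi,A\rangle$ vanishes on a nonempty open set $U$
for some $A\ne0$. So does its Hamiltonian vector field, and hence $A_M$
vanishes on $\pi(U)$. A Killing field on a connected manifold that vanishes on
a nonempty open set is zero. Thus $A_M=0$, contrary to effectiveness.
\end{proof}

\section{Proof of the theorem}

Fix $\delta$ as in Lemma~\ref{lem:local}(b). A \emph{chain} from $x$ to $y$ is
a sequence $x=p_0,p_1,\dots,p_n=y$ in $X$ with $\rho(p_{j-1},p_j)<\delta$ for
all $j$. It remains a chain when its points are moved slightly. A chain or path
lies \emph{over} $K\subset\fg^*$ if $\Psi$ maps it into $K$. By
Lemma~\ref{lem:local}(b), a chain over a convex set can be filled in with
straight paths to give a path over that set.

\begin{lemma}\label{lem:straighten}
Let $K\subset\fg^*$ be compact and convex, with $0\notin K$. If $x$ and $y$
are joined by a chain over $K$, then they are joined by a chain over
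$I=[\Psi(x),\Psi(y)]$.
\end{lemma}

\begin{proof}
Let $f(p)=\dist(\Psi(p),I)$. Since $I$ is convex, $f$ is a convex function
along every straight path. Consider the chains from $x$ to $y$ over $K$, and
call $\max_jf(p_j)$ the \emph{height} of such a chain. We need one of height
$0$.

\emph{There is a chain of least height.}
Cover $X$ by sets $B_1,\dots,B_N$ as in Lemma~\ref{lem:local}(a), with
$\varepsilon=\delta/3$, and discard those that miss $\Psi^{-1}(K)$. Each
$\Psi(B_i)\cap K$ is compact, because $\Psi(B_i)\cup\{0\}$ is closed and
$0\notin K$. So $f$ attains its minimum on $B_i\cap\Psi^{-1}(K)$ at some point
$b_i$.

Given a chain, insert points along straight paths until all steps are shorter
than $\delta/3$. Then replace each point other than the first and last by
$b_i$, where $B_i$ contains that point. All steps are now shorter than
$\delta$. Both operations keep the chain over $K$, and neither increases its
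height. The new height lies in the finite set consisting of $0$ and the numbers
$f(b_i)$. Hence a least height $h$ is attained.

\emph{The least height is $0$.}
Suppose $h>0$. In a chain of height $h$, let $p_j$ be the first point with
$f(p_j)=h$. Since $f(x)=f(y)=0$, we have $0<j<n$, and $f(p_{j-1})<h$. Let
$\gamma$ be a straight path from $p_j$ to $p_{j-1}$, and replace $p_j$ by
$\gamma(t)$ for a small $t>0$. We still have a chain over $K$, and
\[
 f(\gamma(t))\le(1-t)h+tf(p_{j-1})<h .
\]
Repeating this at most $n$ times gives a chain of height less than $h$, a
contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
(i) Since $M$ is connected, there is a chain $x=p_0,\dots,p_n=y$, and we may
take $n\ge2$. Write $a_j=\Psi(p_j)$. Since $\dim G>2$, any two vectors span a
proper subspace of $\fg^*$. So by Lemma~\ref{lem:local}(c) we can move
$p_1,\dots,p_{n-1}$ slightly, in this order, to arrange that
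\[
 a_j\notin\spn(a_0,a_{j-1})\cup\spn(a_0,a_n)\qquad(0<j<n).
\]
Then each of the possibly degenerate triangles $T_j=\conv(a_0,a_{j-1},a_j)$,
$1\le j\le n$, misses $0$. Indeed, if $0\notin[a,b]$ and $c\notin\spn(a,b)$,
then $0\notin\conv(a,b,c)$. Starting from $a_0\neq0$, this applies to
$T_1,\dots,T_{n-1}$ in turn. It applies to $T_n$ because $0\notin[a_0,a_n]$ and
$a_{n-1}\notin\spn(a_0,a_n)$.

We claim that $x$ is joined to $p_j$ by a chain over $[a_0,a_j]$. This is
trivial for $j=0$. If it holds for $j-1$, then appending $p_j$ gives a chain
over $T_j$, and Lemma~\ref{lem:straighten} gives the claim for $j$. For $j=n$
we obtain a chain, and hence a path, from $x$ to $y$ over $I$.

(ii) Let $a,b\in C$. If $0\in[a,b]$, then $[a,b]=[a,0]\cup[0,b]\subset C$,
because $C$ is invariant under nonnegative scaling. Otherwise $a=\Psi(x)$ and
$b=\Psi(y)$ for some $x,y\in X$. The path given by (i) maps onto a connected
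subset of $[a,b]$ containing $a$ and $b$, so again $[a,b]\subset C$. Thus $C$ is
a convex cone. By Lemma~\ref{lem:local}(a) it is a finite union of rational
cones, so it is the rational cone generated by all of their generators.
\end{proof}

\begin{remark}
The hypothesis $\dim G>2$ was used only to choose the triangles, and the
condition $0\notin K$ only to find the points $b_i$. Neither can be dropped
(see also \cite{L,CK}). For the action of $T^2$ on $(\R/2\pi\mathbb{Z})^3$ with
contact form $\cos(2t)\,d\theta_1+\sin(2t)\,d\theta_2$, each nonzero fiber has
two components. For the action of $G$ on the cosphere bundle of $G\times S^1$,
the zero fiber is $G\times S^1\times(\R\smallsetminus\{0\})$, which is
disconnected.
\end{remark}

\end{document}
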